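\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\Yg{{\mathbf Y}}
\def\Ag{{\mathbf A}}
\def\Sg{{\mathbf S}}
\def\fraca{{\mathfrak A}}
\def\fracs{{\mathfrak S}}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}{PROPOSITION}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE POINCAR\'E LEMMA}\\[3mm]
{\large\bf FOR N-COMPLEXES OF TENSOR FIELDS}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the generalized Poincar\'e lemma of
Dubois-Violette and Henneaux for tensor fields of mixed Young symmetry on
$\mathbb R^D$. The usual radial homotopy, applied to the columns of a Young
diagram from right to left, preserves the Young symmetry and yields a
potential for any field which is closed in every column. The full theorem
then follows by a short induction. Neither descent equations nor
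decompositions into irreducible representations are needed, and polynomial
fields require no separate treatment.
\end{abstract}

\section{Introduction}

The purpose of this paper is to deduce the generalized Poincar\'e lemma of
Dubois-Violette and Henneaux \cite{DVH1}, \cite{DVH2} directly from the
homotopy formula for ordinary differential forms.

All tensor fields below are smooth and covariant. We write $x^\mu$ for the
coordinates of $\mathbb R^D$ and $\partial_\mu$ for the partial derivatives,
and we sum over repeated Greek indices. The gradient of a tensor field $T$
of degree $p-1$ is
$(\nabla T)_{\mu_1\dots\mu_p}=\partial_{\mu_p}T_{\mu_1\dots\mu_{p-1}}$.

Fix an integer $N\geq 2$ and set
\[
s=N-1 .
\]
Let $Y_p$ be the Young diagram obtained by placing the cells $1,\dots,p$, in
this order, in successive rows of length $s$; the last row may be
incomplete. The cells label the entries of tensors of degree $p$. Let
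$\Yg_p$ be the Young symmetrizer of $Y_p$ (see Section 2) and let
$\Omega^p=\Omega^p_N(\mathbb R^D)$ be the space of tensor fields of symmetry
type $Y_p$, with $\Omega^p=0$ for $p<0$. The operator
\[
d=(-1)^{p-1}\,\Yg_p\circ\nabla:\Omega^{p-1}\rightarrow\Omega^p
\]
satisfies $d^N=0$, and the generalized cohomology of the resulting
$N$-{\sl complex} consists of the spaces
\[
H^p_{(k)}=\{\omega\in\Omega^p \mid d^k\omega=0\}\,/\,d^{N-k}\Omega^{p+k-N},
\qquad 1\leq k\leq N-1 .
\]
We shall prove the following result, which is Theorem 1 of \cite{DVH2}.

\begin{theorem}\label{main}
Let $1\leq k\leq N-1$. Then $H^{(N-1)n}_{(k)}$ vanishes for every $n\geq 1$,
while $H^0_{(k)}$ consists of the real polynomials on $\mathbb R^D$ of
degree at most $k-1$.
\end{theorem}

For $N=2$ this is the classical Poincar\'e lemma. For $N\geq 3$ it says in
particular that a gauge field of spin $s$ with vanishing curvature is pure
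gauge ($n=1$, $k=s$), and that the Bianchi identity characterizes the
curvatures ($n=2$, $k=1$).

The theorem was announced in \cite{DVH1} together with homotopy formulas in
two particular cases. The proof given in \cite{DVH2} embeds the $\Omega^p$
in a space of {\sl multiforms}, which carries one exterior differential
$d_i$ for each column. Descent equations in quotient complexes, followed by
two more inductions, solve the problem there up to polynomials. The solution
is then projected on an irreducible component, and the polynomials are dealt
with by decomposing tensor products of representations of $GL_D$. Bekaert
and Boulanger \cite{BB} extended the theorem to other diagrams by an
iteration of the ordinary Poincar\'e lemma. A different approach goes through
Olver's complexes of hyperforms \cite{Olv} or the related free resolutions
\cite{EFW}, \cite{SW} and Bernstein-Gelfand-Gelfand (BGG) complexes
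\cite{EG}. It rests on an analysis of Pieri maps, on the Borel-Weil-Bott
theorem or on Lie algebra cohomology. Homotopy operators have been derived
from the BGG construction in \cite{CHS}, \cite{CH}; for $N=3$ see also
\cite{LK}.

We borrow the multiforms from \cite{DVH2}, but none of the results proved
there. The argument is the following. If $\omega\in\Omega^{sn}$ satisfies
$d^{k+1}\omega=0$, then $d^k\omega$ is closed in every column. Integrating
it once in each column gives $d^k\omega=d^s\alpha$. Hence
$\omega-d^{s-k}\alpha$ is annihilated by $d^k$, and one starts again. That a
field closed in every column has a potential is known as a
{\sl consequence} of the generalized Poincar\'e lemma for arbitrary diagrams
\cite{BB}, \cite{BBF}. Our point is that this fact has a direct proof of a
few lines, and that it implies the whole of Theorem~\ref{main}.

In Section 2 we express $d$ in terms of the $d_i$. Section 3 carries out the
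integration and Section 4 contains the proof of Theorem~\ref{main}. In
Section 5 we comment on the homotopy formulas which come out of the proof.

\section{Young symmetrizers and multiforms}

We write $\sim$ for equality up to a nonzero real factor which does not
depend on the tensor field considered.

Let $R_p$ and $C_p$ be the groups of permutations of the cells of $Y_p$
which preserve each row and each column respectively. They act on tensors of
degree $p$ by permuting the entries, and we set
\[
\Sg_p=\sum_{\rho\in R_p}\rho,\qquad
\Ag_p=\sum_{\gamma\in C_p}\mathrm{sgn}(\gamma)\,\gamma .
\]
From the theory of Young diagrams we use only the classical fact on which
the definition of $d$ rests (see \cite{Ful}; the conventions are those of
\cite{DVH2}). There is a projection $\Yg_p\sim\Ag_p\Sg_p$, the {\sl Young
symmetrizer}, whose image is the space of tensors of {\sl symmetry type}
$Y_p$, that is of the tensors which
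\begin{quote}
$(i)$ are antisymmetric in each column,

$(ii)$ vanish when antisymmetrized over a whole column together with one
entry of a later column.
\end{quote}

The {\sl multiforms} are the elements of
\[
\fraca=(\wedge\mathbb R^{D\ast})^{\otimes s}\otimes C^\infty(\mathbb R^D).
\]
We refer to the $i$-th exterior algebra as the $i$-th column. A tensor field
satisfying $(i)$ is the same thing as a multiform whose multidegree
$(\ell_1,\dots,\ell_s)$ is given by the lengths of the columns of $Y_p$
(some of which are zero if $p<s$). The tensor product is the ordinary,
ungraded one, so that algebraic operations on different columns commute. Let
$\theta_i^\mu$ be the left exterior product by $dx^\mu$ in the $i$-th column
and let $d_i=\theta_i^\mu\partial_\mu$. The symmetric group $\fracs_s$ acts
on $\fraca$ by permuting the columns, without signs, and one has
\[
d_i^2=0,\qquad d_id_j=d_jd_i,\qquad
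\sigma d_i=d_{\sigma(i)}\sigma\quad(\sigma\in\fracs_s).
\]
We denote by $\Sigma_i$ the sum of the elements of the subgroup $\fracs_i$
which permutes the first $i$ columns.

Suppose that $\sigma\in\fracs_s$ preserves the lengths of the columns of
$Y_p$. Moving whole columns horizontally, we may then regard $\sigma$ as an
element of $R_p$. It normalizes $C_p$, so that $\sigma\Ag_p=\Ag_p\sigma$.
Since $\sigma\Sg_p=\Sg_p$, we get $\sigma\Yg_p=\Yg_p$. Thus, for such a
$\sigma$,
\begin{equation}\label{sym}
\sigma\omega=\omega\qquad\mbox{for all }\omega\in\Omega^p .
\end{equation}

The first lemma extends to all $N$ the formulas written for $N=3$ in
\cite{DVH1}.

\begin{lemma}\label{one}
Let $p=sn+i$ with $n\geq 0$ and $1\leq i\leq s$. Then $d\sim\Sigma_i\,d_i$
on $\Omega^{p-1}$.
\end{lemma}

\noindent{\bf Proof} The cell $p$ is at the bottom of the $i$-th column, and
the first $i$ columns of $Y_p$ have the same length. So $\fracs_i$ is a
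subgroup of $R_p$ which is transitive on the last row. The stabilizer of the
cell $p$ in $R_p$ is $R_{p-1}$, hence $R_p=\fracs_iR_{p-1}$, every element
having $|\fracs_i\cap R_{p-1}|$ factorizations. Therefore
$\Sg_p\sim\Sigma_i\Sg_{p-1}$. Moreover $\Ag_p\sim\Ag_p\Ag_{p-1}$ because
$C_{p-1}\subset C_p$. It follows that
\[
\Yg_p\sim\Ag_p\Sigma_i\Sg_{p-1}=\Sigma_i\Ag_p\Sg_{p-1}
\sim\Sigma_i\Ag_p\Yg_{p-1},
\]
where $\Yg_{p-1}$ acts on the first $p-1$ entries. For
$\omega\in\Omega^{p-1}$ one has $\Yg_{p-1}\nabla\omega=\nabla\omega$. One
also has $\Ag_p\nabla\omega\sim d_i\omega$, since $\omega$ satisfies $(i)$
and the derivative sits in the $i$-th column.~$\square$

\begin{lemma}\label{two}
$(a)$ On $\Omega^{sn}$, $n\geq 0$, one has $d^k\sim d_1\cdots d_k$ for
$0\leq k\leq s$.

\noindent $(b)$ On every $\Omega^p$ one has $d^s\sim d_1\cdots d_s$.
\end{lemma}

\noindent{\bf Proof} $(a)$ By (\ref{sym}), any $\omega\in\Omega^{sn}$ is
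fixed by $\fracs_s$. Lemma~\ref{one} thus gives, by induction on $k$,
\[
d^k\omega\sim\Sigma_k\,d_1\cdots d_k\,\omega=k!\,d_1\cdots d_k\,\omega .
\]

$(b)$ Let $\alpha\in\Omega^{sn+k}$ with $n\geq 0$ and $0\leq k<s$. Since
$\Sigma_i$ commutes with $d_j$ for $j>i$ and
$\Sigma_s\Sigma_i=i!\,\Sigma_s$, Lemma~\ref{one} gives
\[
d^{s-k}\alpha\sim(\Sigma_sd_s)\cdots(\Sigma_{k+1}d_{k+1})\,\alpha
\sim\Sigma_s\,d_{k+1}\cdots d_s\,\alpha .
\]
This is an element of $\Omega^{s(n+1)}$, so by $(a)$
\[
d^s\alpha\sim\sum_{\sigma\in\fracs_s}
d_1\cdots d_k\,d_{\sigma(k+1)}\cdots d_{\sigma(s)}\,\sigma\alpha .
\]
Unless $\sigma$ preserves $\{k+1,\dots,s\}$, some $d_i$ is repeated and the
term vanishes. The remaining $\sigma$ fix $\alpha$ by (\ref{sym}), so the
sum equals $k!\,(s-k)!\,d_1\cdots d_s\,\alpha$.~$\square$

\medskip

Notice that Lemmas \ref{one} and \ref{two}$(b)$ give back the relation
$d^N=0$.

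\section{Integration column by column}

Let $\bar\theta_{i\mu}$ be the interior product by the $\mu$-th basis vector
of $\mathbb R^D$ in the $i$-th column, so that
$\theta_i^\mu\bar\theta_{i\nu}+\bar\theta_{i\nu}\theta_i^\mu=\delta^\mu_\nu$.
We set
\[
\iota_j=x^\mu\bar\theta_{j\mu},\qquad
b_{ik}=\theta_i^\mu\bar\theta_{k\mu}\quad(i<k).
\]
The $\iota_j$ are the contractions with $x$; they commute and have square
zero. The operator $b_{ik}$ antisymmetrizes one entry of the $k$-th column
with the $i$-th column, so condition $(ii)$ means that all the $b_{ik}$
annihilate the tensor. The definitions give
\begin{align}
d_i\,\iota_j&=\iota_j\,d_i+b_{ij} &&(i<j),\label{r1}\\
b_{ik}\,\iota_j&=\pm\,\iota_j\,b_{ik}+\delta_{ij}\,\iota_k &&(i<k),\label{r2}
\end{align}
with the minus sign exactly when $j\in\{i,k\}$. The last term comes from
$\partial_\mu x^\nu=\delta_\mu^\nu$ in (\ref{r1}), and from the
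anticommutator of $\theta_i^\mu$ and $\bar\theta_{i\nu}$ in (\ref{r2}). Such
relations are known: see \cite{BKG} for two columns. Up to signs they are
relations of the Lie superalgebra $\mathfrak{gl}(s|1)$, and the computation
below is modelled on the one behind Kac's criterion for typical
representations \cite{Kac}.

For a multiform $\omega$ of degree $\ell\geq 1$ in the $j$-th column, set
\[
(I_\ell\,\omega)(x)=\int_0^1t^{\ell-1}\omega(tx)\,dt,\qquad
h_j\omega=\iota_jI_\ell\,\omega ,
\]
where $\omega(tx)$ means that the components are evaluated at $tx$. This is
the usual homotopy in the $j$-th column:
\begin{equation}\label{poinc}
d_j\omega=0\quad\Longrightarrow\quad d_jh_j\omega=\omega .
\end{equation}
Indeed one then has $d_jI_\ell\,\omega=0$, and Cartan's formula
$d_j\iota_j+\iota_jd_j=x^\mu\partial_\mu+\ell$ yields
$(d_jh_j\omega)(x)=\int_0^1\frac{d}{dt}\big(t^\ell\omega(tx)\big)dt
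=\omega(x)$.

\begin{proposition}\label{int}
Let $\eta\in\Omega^p$ with $p\geq s$, and assume that $d_i\eta=0$ for
$i=1,\dots,s$. Then $\alpha=h_1\cdots h_s\,\eta$ belongs to $\Omega^{p-s}$
and $d_1\cdots d_s\,\alpha=\eta$.
\end{proposition}

\noindent{\bf Proof} For $0\leq j\leq s$, consider the following conditions
on a multiform $\omega$:
\begin{equation}
d_i\omega=0\ \ (i\leq j),\qquad \iota_i\omega=0\ \ (i>j),\qquad
b_{ik}\omega=0\ \ (\mbox{all }i<k).\tag{$P_j$}
\end{equation}
Let $\omega$ satisfy $(P_j)$ with $j\geq 1$ and be of degree $\ell\geq 1$ in
the $j$-th column. We claim that $h_j\omega$ satisfies $(P_{j-1})$. For
$t>0$ the multiform $x\mapsto\omega(tx)$ satisfies $(P_j)$, hence so does
$T=I_\ell\,\omega$. For $h_j\omega=\iota_jT$ we then obtain, using
(\ref{r1}) and (\ref{r2}),
\begin{align*}
d_i\,\iota_jT&=\iota_jd_iT+b_{ij}T=0 &&(i<j),\\
\iota_i\,\iota_jT&=\iota_j\,\iota_iT=0 &&(i\geq j),\\
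b_{ik}\,\iota_jT&=\delta_{ij}\,\iota_kT=0 &&(i<k).
\end{align*}
The second line uses $\iota_j^2=0$ for $i=j$, and the third holds because
$i=j$ forces $k>j$. This proves the claim.

Now $\eta_s=\eta$ satisfies $(P_s)$, and none of its columns is empty since
$p\geq s$. Define $\eta_{j-1}=h_j\eta_j$ for $j=s,\dots,1$. Each $\eta_j$
satisfies $(P_j)$, so $d_j\eta_{j-1}=\eta_j$ by (\ref{poinc}). Hence
$\eta=d_s\cdots d_1\,\alpha$ with $\alpha=\eta_0$. Finally $\alpha$ has one
entry less than $\eta$ in each column and it satisfies $(ii)$ by $(P_0)$, so
$\alpha\in\Omega^{p-s}$.~$\square$

\section{The generalized Poincar\'e lemma}

\noindent{\bf Proof of Theorem \ref{main}} Fix $n\geq 1$. We show by
induction on $k\in\{0,\dots,s\}$ that every $\omega\in\Omega^{sn}$ with
$d^k\omega=0$ lies in $d^{N-k}\Omega^{sn+k-N}$. For $k=0$ the hypothesis
reads $\omega=0$. Assume the statement for some $k<s$, and let
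$\omega\in\Omega^{sn}$ satisfy $d^{k+1}\omega=0$. Set
$\eta=d^k\omega\in\Omega^{sn+k}$. By Lemma~\ref{two}$(a)$,
\[
\eta\sim d_1\cdots d_k\,\omega\qquad\mbox{and}\qquad
d_1\cdots d_k\,d_{k+1}\,\omega=0 .
\]
For $i\leq k$ one has $d_i\eta=0$ because $d_i^2=0$. For $i>k$, exchange the
columns $k+1$ and $i$ in the second equation. This leaves $\omega$ unchanged
by (\ref{sym}), and gives $d_i\eta=0$ again. Since $sn+k\geq s$,
Proposition~\ref{int} and Lemma~\ref{two}$(b)$ provide, after rescaling, an
$\alpha\in\Omega^{sn+k-s}$ such that $d^k\omega=d^s\alpha$, that is
\[
d^k(\omega-d^{s-k}\alpha)=0 .
\]
By the induction hypothesis $\omega-d^{s-k}\alpha=d^{N-k}\beta$ for some
$\beta\in\Omega^{sn+k-N}$. As $s=N-1$, we get
$\omega=d^{N-(k+1)}(\alpha+d\beta)$, which completes the induction.

It remains to consider a function $f\in\Omega^0$. By Lemma~\ref{two}$(a)$,
the components of $d^kf$ are, up to a nonzero factor, the derivatives
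$\partial_{\mu_1}\cdots\partial_{\mu_k}f$. They all vanish if and only if
$f$ is a polynomial of degree at most $k-1$. Since $\Omega^{k-N}=0$, these
polynomials form $H^0_{(k)}$.~$\square$

\section{Further remarks}

The rectangular shape of $Y_{sn}$ is what allows one to pass from the single
equation $d^{k+1}\omega=0$ to the $s$ equations $d_id^k\omega=0$. It plays
no role in Section 3: the proof of Proposition~\ref{int} is valid for any
Young diagram with $s$ nonempty columns, the potential having the symmetry
of the diagram deprived of its first row. Since one only integrates along
rays, everything also holds on an open set which is star-shaped with respect
to the origin, and for fields with polynomial components.

The potentials are explicit. From $I_\ell\,\iota_j=\iota_jI_{\ell+1}$ one
obtains, for columns of lengths $\ell_1,\dots,\ell_s$,
\[
h_1\cdots h_s=\iota_1\cdots\iota_s\;
I_{\ell_1+s-1}\,I_{\ell_2+s-2}\cdots I_{\ell_s}.
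\]
For a field $R$ with the symmetries of the Riemann tensor the integrals
reduce to $I_3I_2=I_2-I_3$, and one finds the potential
$\int_0^1t(1-t)\,x^\lambda x^\rho R_{\lambda\mu,\rho\nu}(tx)\,dt$ given in
\cite{DVH1}.

The proof also yields an algebraic homotopy of the kind discussed in Section
8 of \cite{DVH2}, in recursive form. The conditions on the $d_i$ were not
used to check the other two conditions of $(P_{j-1})$, so $h_1\cdots h_s$
maps the whole of $\Omega^p$ into $\Omega^{p-s}$ for $p\geq s$. Let $K$ be
this map, rescaled in each degree so that $d^sK\eta=\eta$ whenever all the
$d_i\eta$ vanish. For $n\geq 1$, define
$K_k:\Omega^{sn+k}\rightarrow\Omega^{sn+k-s}$ successively for
$k=s,\dots,0$ by
\[
K_k=K\Big(1-\sum_{m=k+1}^{s}d^{\,s-m+k}K_m\,d^{\,m-k}\Big).
\]
Given $\omega\in\Omega^{sn}$, the fields
$\omega_k=\omega-\sum_{m=k}^sd^{s-m}K_md^m\omega$ satisfy
$\omega_{s+1}=\omega$ and
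$\omega_k=\omega_{k+1}-d^{s-k}Kd^k\omega_{k+1}$. Since all the $d_i$
annihilate $d^s\omega$, one has $d^s\omega_s=0$, and the argument of Section
4 gives in turn $d^k\omega_k=0$ for $k=s-1,\dots,0$. The last equation,
$\omega_0=0$, says that $\sum_{k=0}^{N-1}d^{N-1-k}K_k\,d^k$ is the identity
of $\Omega^{(N-1)n}$.

\begin{thebibliography}{99}

\bibitem{BB} X. Bekaert, N. Boulanger. Tensor gauge fields in arbitrary
representations of $GL(D,\mathbb R)$: duality and Poincar\'e lemma.
{\sl Commun. Math. Phys.} {\bf 245} (2004) 27--67; hep-th/0208058.

\bibitem{BBF} X. Bekaert, N. Boulanger, D. Francia. Mixed-symmetry
multiplets and higher-spin curvatures. arXiv:1501.02462.

\bibitem{BKG} Y. Berchenko-Kogan, E. S. Gawlik. Finite element spaces of
double forms. arXiv:2505.17243.

\bibitem{CH} A. \v Cap, K. Hu. Bounded Poincar\'e operators for twisted and
BGG complexes. arXiv:2304.07185.

\bibitem{CHS} S. H. Christiansen, K. Hu, E. Sande. Poincar\'e path integrals
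for elasticity. arXiv:1801.07058.

\bibitem{DVH1} M. Dubois-Violette, M. Henneaux. Generalized cohomology for
irreducible tensor fields of mixed Young symmetry type. {\sl Lett. Math.
Phys.} {\bf 49} (1999) 245--252; math/9907135.

\bibitem{DVH2} M. Dubois-Violette, M. Henneaux. Tensor fields of mixed Young
symmetry type and $N$-complexes. {\sl Commun. Math. Phys.} {\bf 226} (2002)
393--418; math/0110088.

\bibitem{EG} M. G. Eastwood, A. R. Gover. The BGG complex on projective
space. {\sl SIGMA} {\bf 7} (2011) 060; arXiv:1106.4623.

\bibitem{EFW} D. Eisenbud, G. Fl\o ystad, J. Weyman. The existence of
equivariant pure free resolutions. {\sl Ann. Inst. Fourier} {\bf 61} (2011)
905--926; arXiv:0709.1529.

\bibitem{Ful} W. Fulton. {\sl Young tableaux}. Cambridge University Press,
1997.

\bibitem{Kac} V. G. Kac. Representations of classical Lie superalgebras.
In {\sl Lecture Notes in Mathematics} {\bf 676}, Springer, 1978, 597--626.

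\bibitem{LK} R. Lloria, B. Kolev. The linear Elasticity complex: a natural
formulation. arXiv:2604.24424.

\bibitem{Olv} P. J. Olver. Differential hyperforms I. University of
Minnesota Mathematics Report 82-101, 1982.

\bibitem{SW} S. V. Sam, J. Weyman. Pieri resolutions for classical groups.
{\sl J. Algebra} {\bf 329} (2011) 222--259; arXiv:0907.4505.

\end{thebibliography}

\end{document}
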